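# A short proof of the classification of division gradings on simple real algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodrigo-Escudero classified, up to isomorphism and up to equivalence, the division gradings by abelian groups on finite-dimensional simple real algebras. We give a short proof of both classifications. A single function on the grading group, an analogue of the Frobenius–Schur indicator, is a complete isomorphism invariant. It prescribes a decomposition into quaternion algebras over the graded centre, and three changes of generators reduce this decomposition to a normal form.

## 1. Introduction

### 1.1. Setting

Let $G$ be an abelian group with neutral element $e$. A grading $D=\bigoplus_{t\in G}D_t$ of a unital associative algebra is a *division grading* if every nonzero homogeneous element is invertible. Two gradings are *isomorphic* if some algebra isomorphism preserves degrees. They are *equivalent* if some algebra isomorphism maps homogeneous components onto homogeneous components.

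Throughout, $D$ is a finite-dimensional simple real algebra with a division $G$-grading. Its support $T=\{t:D_t\ne0\}$ is a finite subgroup of $G$. The component $\Delta=D_e$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$, and $D_t=\Delta x$ for every nonzero $x\in D_t$.

Since $G$ is abelian, the centralizer of a set of homogeneous elements is a graded subalgebra, again with a division grading. This applies to the centre $Z$, which is $\mathbb R$ or $\mathbb C$. If $Z\not\subseteq\Delta$, then $Z=\mathbb R\oplus\mathbb Rz$ with $\deg z$ of order 2. The real number $z^2$ is negative because $Z$ is a field. So there are three possibilities:

- $Z=\mathbb R$;
- $Z=\mathbb C$, and $i$ is homogeneous of a degree $f$ of order 2;
- $Z=\Delta=\mathbb C$.

In the last case we call the grading *complex*. This case is classical and is recalled in §6. **In §§1–5 all gradings are non-complex.**

We fix an identification of $Z$ with $\mathbb R$ or $\mathbb C$, and put $W=\{\pm1\}$ or $W=\{\pm1,\pm i\}$ accordingly. Every nonzero homogeneous element of $Z$ is a positive multiple of a unique element of $W$.

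### 1.2. Previous results

Rodrigo-Escudero [R, Theorems 15, 16, 19, 22, 23] classified the non-complex gradings up to isomorphism and up to equivalence. Independently, Bahturin and Zaicev [BZ1] treated equivalence; one class was overlooked there, as noted in [BKR].

Later work removed the simplicity assumption. This was done for equivalence in [BZ2]. For isomorphism it was done by Bahturin, Elduque and Kochetov [BEK], using the graded Wedderburn theorem and Galois descent. Karrer [K] and Schnabel [S] describe graded division algebras by orbits of cohomology classes, which does not by itself give explicit lists. The most direct proof of both classifications that I know of is that of [R].

### 1.3. Statements

For $0\ne x\in D_t$ put
$$\sigma(x)=\sum_u (ux)^2,$$
where $u$ runs over an orthonormal basis of $\Delta$ for its usual norm. The sum does not depend on the basis, because $(u,v)\mapsto uxvx$ is real bilinear. Consequently $\sigma(\delta x)=|\delta|^2\sigma(x)$ for $\delta\in\Delta$.

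We shall see that $\sigma(x)$ is central. It is therefore a positive multiple of a unique element $\nu_D(t)\in W\cup\{0\}$. Put $\nu_D=0$ outside $T$. We call $\nu_D$ the **indicator** of $D$. Changing the identification $Z=\mathbb C$ replaces it by its complex conjugate.

**Definition.** Let $\nu:G\to\{0,\pm1,\pm i\}$ be a function such that $S=\{s:\nu(s)\neq0\}$ is a coset $gK$ of a finite subgroup $K$. Put $q(k)=\nu(gk)/\nu(g)$ for $k\in K$. We call $\nu$ *admissible* if the following hold.

- **(A1)** The *polarization* $\beta(k,l)=q(kl)/(q(k)q(l))$ is an alternating bicharacter $K\times K\to\{\pm1\}$.
- **(A2)** Its radical $\operatorname{rad}\beta$ is either $\{e\}$, or $\{e,f\}$ with $q(f)=-1$.
- **(A3)** If $\nu(s)=\pm1$, then $s^2=e$. If $\nu(s)=\pm i$, then $\operatorname{rad}\beta=\{e,f\}$ and $s^2=f$.

Replacing $g$ by $gl$ replaces $q$ by $q\,\beta(\cdot,l)$. Hence $\beta$ and these conditions do not depend on $g$.

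**Theorem A (isomorphism).** *The map $D\mapsto\{\nu_D,\overline{\nu_D}\}$ is a bijection from the isomorphism classes of non-complex division $G$-gradings on finite-dimensional simple real algebras to the admissible functions modulo conjugation. For $\nu=\nu_D$:*

1. *$T=K\cup S$, the centralizer of $\Delta$ has support $K$, and $Z$ has support $\operatorname{rad}\beta$.*
2. *$\Delta$ is $\mathbb R$, $\mathbb C$ or $\mathbb H$ according as $\nu(e)$ is $1$, $0$ or $-1$.*
3. *$D$ is a matrix algebra over $\mathbb R$, $\mathbb C$ or $\mathbb H$ according as $\sum_t\nu(t)$ is positive, zero or negative.*

For the second theorem we use the building blocks of [R]. Each of the real algebras $\mathsf M=M_2(\mathbb R)$, $\mathsf H=\mathbb H$ and $\mathsf E=M_2(\mathbb C)$ is generated by anticommuting elements $J,y$ with $J^2=-1$, and with $y^2=1$, $-1$ and $i$ respectively. For $\mathsf E$ take
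$$J=\begin{pmatrix}0&i\\ i&0\end{pmatrix},\qquad y=\frac{1+i}{\sqrt2}\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Grade these algebras by the real lines spanned by the monomials in $J,y$. Let $\mathsf M',\mathsf H',\mathsf E'$ be the coarsenings obtained by setting $\deg J=e$. Let $\mathsf H''$ be $\mathbb H$ with the trivial grading, and let $\mathsf C=\mathbb R\oplus\mathbb Ri$.

**Theorem B (equivalence).** *Every non-complex division grading is equivalent to the product grading on $X\otimes_{\mathbb R}\mathsf M^{\otimes p}$ for exactly one $p\ge0$ and exactly one $X$ in the table below. All these products are division gradings on simple algebras.*

| Label in [R] | $\dim\Delta$ | $X$ | Algebra of $X$ | Support of $X$ |
|---|---|---|---|---|
| 1a | 1 | $\mathbb R$ | $\mathbb R$ | trivial |
| 1b | 1 | $\mathsf H$ | $\mathbb H$ | $\mathbb Z_2^2$ |
| 1c | 1 | $\mathsf C$ | $\mathbb C$ | $\mathbb Z_2$ |
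| 1d | 1 | $\mathsf E$ | $M_2(\mathbb C)$ | $\mathbb Z_2\times\mathbb Z_4$ |
| 2a | 2 | $\mathsf M'$ | $M_2(\mathbb R)$ | $\mathbb Z_2$ |
| 2b | 2 | $\mathsf H'$ | $\mathbb H$ | $\mathbb Z_2$ |
| 2c | 2 | $\mathsf M'\otimes\mathsf C$ | $M_2(\mathbb C)$ | $\mathbb Z_2^2$ |
| 2d | 2 | $\mathsf M'\otimes\mathsf E$ | $M_4(\mathbb C)$ | $\mathbb Z_2^2\times\mathbb Z_4$ |
| 2e | 2 | $\mathsf E'$ | $M_2(\mathbb C)$ | $\mathbb Z_4$ |
| 3a | 4 | $\mathsf H''\otimes\mathsf H$ | $M_4(\mathbb R)$ | $\mathbb Z_2^2$ |
| 3b | 4 | $\mathsf H''$ | $\mathbb H$ | trivial |
| 3c | 4 | $\mathsf H''\otimes\mathsf C$ | $M_2(\mathbb C)$ | $\mathbb Z_2$ |
| 3d | 4 | $\mathsf H''\otimes\mathsf E$ | $M_4(\mathbb C)$ | $\mathbb Z_2\times\mathbb Z_4$ |

Each factor $\mathsf M$ doubles the matrix size and adds a factor $\mathbb Z_2^2$ to the support.

We prove the two theorems in §§2–4. In §5 we recover the exact parameters used in [R].

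### 1.4. What is new

The classification itself is due to the authors cited above. The new contributions are its formulation through one invariant and the proof, which is simpler in three ways.

1. **One invariant.** The indicator replaces the separate families of parameters in [R]. Existence and uniqueness are proved once, for all $\Delta$ and both centres.
2. **Factorization over the graded centre.** In [R], factors are split off over $\mathbb R$. Case 2e then needs a long separate argument, through a refinement and distinguished elements of its support. Over $Z$, a generator with square $i$ is treated like one with square $\pm1$, and that argument disappears. So does the normal form for bicharacters on $\mathbb Z_2^{2m-1}\times\mathbb Z_4$.
3. **One reduction.** All thirteen families come from the same three substitutions.

The proof uses no refinements, double centralizer theorem, cohomology or descent. Besides the theorems of Frobenius and Wedderburn, it needs two textbook facts. Tensor products of quaternion algebras over a field are central simple, and a nondegenerate alternating form over $\mathbb F_2$ has a symplectic basis.

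Several ingredients are borrowed. Commutation factors, signs of squares and the splitting of $\mathbb H$ occur in [R] and [BZ1], and graded changes of generators occur in [BZ1]. The norm argument in Lemma 1 shortens a computation in [R, Proposition 20]. The frames of §3 are symplectic bases of armatures in the sense of Tignol [T]. Quadratic functions with values in $\mathbb Z_4$ go back to Brown [Br], and $\sigma$ imitates the Frobenius–Schur formula. No result of these papers is assumed.

## 2. Computing the indicator

Suppose first that $\Delta\ne\mathbb R$. Choose $J\in\Delta$ with $J^2=-1$. Then choose a nonzero homogeneous $y$ with $yJ=-Jy$, as follows.

- If $\Delta=\mathbb H$, take $y\in\Delta$ with $y^2=-1$.
- If $\Delta=\mathbb C$, take any such $y$. One exists because every nonzero homogeneous element conjugates $J$ to $\pm J$, and $J$ is not central.

Let $g=\deg y$, and let $B$ be the centralizer of $\{J,y\}$.

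**Lemma 1.** *The element $y^2$ is central, and*
$$D=B\oplus JB\oplus yB\oplus JyB. \tag{1}$$
*Moreover $B_e=\mathbb R$, and the centre of $B$ is $Z$.*

*Proof.* The first claim needs proof only for $\Delta=\mathbb C$. Let $\tau$ be conjugation by $y$. It preserves degrees and acts on $\Delta$ as complex conjugation. For $0\neq x\in D_t$, write $\tau(x)=\lambda x$ with $\lambda\in\Delta$. Then
$$\tau^2(\delta x)=\tau(\bar\delta\lambda x)=|\lambda|^2\,\delta x\qquad(\delta\in\Delta).$$
Thus the automorphism $\tau^2$ acts on each $D_t$ as a positive scalar. These scalars define a homomorphism $T\to\mathbb R_{>0}$, which is trivial because $T$ is finite. So $y^2$ is central.

Conjugation by $J$ and conjugation by $y$ are now commuting involutions. Their four joint eigenspaces contain the units $1,J,y,Jy$ respectively, which gives (1). By (1), an element of $B$ is central in $B$ exactly when it is central in $D$; also $Z\subseteq B$. Finally, only the real elements of $\Delta$ commute with both $J$ and $y$. ∎

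Rescale $y$ by a real number so that $y^2\in W$. If $\Delta=\mathbb R$, put instead $B=D$, $y=1$ and $g=e$.

In all cases let $K$ be the support of $B$. Each $B_k$ with $k\in K$ is a real line $\mathbb Rc_k$, and $T=K\cup gK$.

**Lemma 2.** *The $c_k$ can be scaled so that $q(k):=c_k^2$ lies in $W$. The indicator vanishes outside $gK$, and*
$$\nu_D(gk)=y^2q(k)\qquad(k\in K). \tag{2}$$
*It is admissible, its bicharacter satisfies $c_kc_l=\beta(k,l)c_lc_k$, and statements 1 and 2 of Theorem A hold.*

*Proof.* Conjugation by $c_k$ acts on the line $B_l$ by a real scalar $\beta(k,l)$. This defines an alternating bicharacter, whose values are $\pm1$ because $K$ is finite. Hence $c_k^2$ is central in $B$, and we can scale $c_k$ so that $c_k^2\in W$.

The radical of $\beta$ is the support of the centre of $B$, which is $Z$. We have $q(e)=1$. If $Z=\mathbb C$, then $c_f=\pm i$, so $q(f)=-1$. Since $c_kc_l$ is a real multiple of $c_{kl}$, squaring gives
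$$q(kl)=\beta(k,l)q(k)q(l).$$

Now evaluate $\sigma$, using the basis $\{1\}$, $\{1,J\}$ or $\{1,J,y,Jy\}$ of $\Delta$:
$$
\begin{array}{ll}
\Delta=\mathbb R: & \sigma(c_k)=q(k);\\[2pt]
\Delta=\mathbb C: & \sigma(c_k)=(1-1)q(k)=0,\qquad \sigma(yc_k)=\big(y^2+(Jy)^2\big)q(k)=2y^2q(k);\\[2pt]
\Delta=\mathbb H: & \sigma(c_k)=(1-1-1-1)q(k)=2y^2q(k).
\end{array}
$$
This covers every degree in $T$. So $\sigma$ has central values, $\nu_D$ vanishes outside $gK$, and (2) holds. In particular $\nu_D(e)=1,0,-1$ in the three cases.

We have already checked (A1) and (A2). Condition (A3) holds because $\nu_D(gk)=(yc_k)^2$ has degree $(gk)^2$. Finally, the centralizer of $\Delta$ is $B\oplus JB$ if $\Delta=\mathbb C$, and $B$ otherwise. Its support is $K$. ∎

When $\Delta=\mathbb C$ we could have chosen $yc_k$ in place of $y$. So in that case $g$ may be any prescribed element with $\nu_D(g)\ne0$.

## 3. Proof of Theorem A

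For $a,b\in W$, let $[a,b]$ be the quaternion algebra over $Z$ with generators $x,y$ and relations $x^2=a$, $y^2=b$, $xy=-yx$.

A **frame** of $D$ is a sequence of pairs $(x_1,y_1),\dots,(x_r,y_r)$ of homogeneous elements such that:

- they generate $D$ over $Z$;
- the two members of each pair anticommute, and members of different pairs commute;
- the squares $a_j=x_j^2$ and $b_j=y_j^2$ lie in $W$.

A frame gives a surjective homomorphism
$$[a_1,b_1]\otimes_Z\cdots\otimes_Z[a_r,b_r]\longrightarrow D. \tag{3}$$
The source is simple, so (3) is an isomorphism. Hence the graded centre, together with the degrees and squares of a frame, determines $D$ up to graded isomorphism.

Let $\nu$ be admissible. Choose $g\in S$, taking $g=e$ if $e\in S$. Put $F=\operatorname{rad}\beta$. Let $Z=\mathbb R$ if $F=\{e\}$, and otherwise let $Z=\mathbb C$ with $\deg i=f$.

Since $\beta$ has values $\pm1$, all squares in $K$ lie in $F$. So $K/F$ is a vector space over $\mathbb F_2$ with a nondegenerate alternating form. Lift a symplectic basis to elements $k_1,l_1,\dots,k_r,l_r$ of $K$. Consider the following prescription for a frame:
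$$
\begin{array}{c|c|c|c|c}
\text{degrees} & e,\ g & k_1,\ l_1&\cdots&k_r,\ l_r\\ \hline
\text{squares} & -1,\ \nu(g) & q(k_1),\ q(l_1)&\cdots&q(k_r),\ q(l_r)
\end{array}
\tag{4}
$$
The first pair is called the *head*. It is omitted when $\nu(e)=1$.

**Uniqueness.** Suppose $\nu_D=\nu$, and carry out §2 with $y$ of degree $g$. The elements $c_{k_j},c_{l_j}$ generate $B$ over $Z$, because their degrees together with $F$ generate $K$. By Lemmas 1 and 2,
$$(J,y),\ (c_{k_1},c_{l_1}),\ \dots,\ (c_{k_r},c_{l_r}) \tag{5}$$
is a frame with the degrees and squares (4). Again the head is omitted if $\Delta=\mathbb R$. So $\nu$ determines $D$ up to isomorphism.

Conjugating $\nu_D$ amounts to changing the identification $Z=\mathbb C$. Conversely, a graded isomorphism commutes with $\sigma$ and acts on the centre as the identity or as conjugation. So the map in Theorem A is well defined and injective.

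**Existence.** Let $A$ be the tensor product over $Z$ of the quaternion algebras with the squares (4). It is simple with centre $Z$. By (A3), $\nu(s)\in Z$ has degree $s^2$ for $s\in S$, and hence $q(k)$ has degree $k^2$. So the defining relations of $A$ are homogeneous for the degrees (4), and $A$ is $G$-graded.

Let $B$ be the $Z$-subalgebra generated by the pairs other than the head. It has a real basis of monomials in these generators, and in $i$ if $Z=\mathbb C$. The degrees of the basis elements run exactly once through $K$.

If there is no head, then $A=B$ and $A_e=\mathbb R$. If there is a head $(J,y)$, then $B$ is its centralizer and $A=B\oplus JB\oplus yB\oplus JyB$. Since $\nu(e)$ is real by (A3), there are two possibilities:

- $\nu(e)=0$. Then $g\notin K$, and $A_e=\mathbb R[J]\cong\mathbb C$.
- $\nu(e)=-1$. Then $g=e$ and $y^2=-1$, so $A_e\cong\mathbb H$.

Thus $A_e$ is a division algebra. Every nonzero component contains an invertible monomial, so we have a division grading. It is non-complex.

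The function on $K$ given by the squares in $B$ agrees with $q$ on $F$ and on the $k_j,l_j$. By Lemma 2 its polarization is the commutation factor of $B$, which agrees with $\beta$ on these generators and hence everywhere. So this function is $q$, and (2) gives $\nu_A=\nu$.

**The underlying algebra.** If $Z=\mathbb C$, then $\nu(sf)=-\nu(s)$, so $\sum_t\nu(t)=0$. If $Z=\mathbb R$, put $a_j=q(k_j)$ and $b_j=q(l_j)$. Then
$$\sum_t\nu(t)=\nu(g)\prod_{j=1}^r(1+a_j+b_j-a_jb_j). \tag{6}$$
If $a_j=b_j=-1$, the $j$-th factor is $-2$ and $[a_j,b_j]\cong\mathbb H$. Otherwise it is $2$ and $[a_j,b_j]\cong M_2(\mathbb R)$. Likewise $\nu(g)=-1$ exactly when there is a head and it generates $\mathbb H$.

So (6) is positive or negative according as the number of factors $\mathbb H$ is even or odd. Since $\mathbb H\otimes\mathbb H\cong M_4(\mathbb R)$, this proves statement 3. ∎

## 4. Proof of Theorem B

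Write $\dim\Delta=2^d$, with $d\in\{0,1,2\}$. Call a frame *adapted* if its first $d$ members have square $-1$ and generate $\Delta$ over $\mathbb R$. These $d$ members are *pinned*, and the others are *free*. A pair is free if both its members are. The frame (5) is adapted.

Given an adapted frame, the nonzero homogeneous components are the spaces $\Delta w$, where $w$ is a product of frame members and elements of $W$. By (3), we obtain:

> Two gradings with the same $Z$ and $d$, having adapted frames with the same squares, are equivalent.

The following substitutions turn adapted frames into adapted frames. So does reordering the free pairs.

- **(M1)** Replace a free pair $(x,y)$ with squares $a,b$ by any two of $x,y,xy$, in either order. These three elements have squares $a,b,-ab$.
- **(M2)** If $Z=\mathbb C$, multiply a free member by $i$. This changes the sign of its square.
- **(M3)** If $y,x',y'$ are free, replace $(x,y),(x',y')$ by $(x,yy'),(xx',y')$. On squares this is $[a,b][a',b']\to[a,bb'][aa',b']$.

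Put $\varepsilon=-1$ if $Z=\mathbb R$, and $\varepsilon=i$ if $Z=\mathbb C$. Let
$$P=[-1,1],\qquad N=[-1,\varepsilon].$$
If $d=2$, set aside the pinned pair $[-1,-1]$ during the next two steps.

**Step 1: every pair can be made $P$ or $N$.** First we make the first square $-1$. This already holds if the first member is pinned. For a free pair, one of $a,b,-ab$ is $-1$ when $Z=\mathbb R$, and one of them is real when $Z=\mathbb C$. So (M1) and (M2) suffice. The second square is then $1$ or $\varepsilon$, after (M2) if necessary.

**Step 2: at most one $N$ is needed.** By (M3), followed by (M1) or (M2),
$$NN\ \to\ [-1,\varepsilon^2][1,\varepsilon]\ \to\ \begin{cases}PP&\text{if }Z=\mathbb R,\\ PN&\text{if }Z=\mathbb C.\end{cases}$$
This is allowed even when the first member is pinned. Repeating it leaves at most one $N$. If $Z=\mathbb R$ and $d=1$, a remaining free $N$ can be moved into the head:
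$$PN\to[-1,-1][1,-1]\to NP.$$

**Step 3: the list.** Apart from some number $p$ of free pairs $P$, the frame is now one of the following.

| $d$ | Remaining pairs | $Z=\mathbb R$ | $Z=\mathbb C$ |
|---|---|---|---|
| 0 | none | 1a | 1c |
| 0 | $N$ | 1b | 1d |
| 1 | head $P$ | 2a | 2c |
| 1 | head $N$ | 2b | 2e |
| 1 | head $P$, then $N$ | removed in Step 2 | 2d |
| 2 | head $[-1,-1]$ | 3b | 3c |
| 2 | head $[-1,-1]$, then $N$ | 3a | 3d |

The generators of the corresponding product $X\otimes\mathsf M^{\otimes p}$ form an adapted frame with exactly these squares. This product is simple by (3). Its grading is a division grading, because its neutral component is a division algebra and each nonzero component contains a unit. Hence it is equivalent to $D$.

**Step 4: no repetitions.** Since $D_sD_t=D_{st}$ for $s,t\in T$, an equivalence induces a group isomorphism of supports. It preserves $\Delta$, and hence also the support $K$ of the centralizer of $\Delta$.

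For fixed $d$, the families are distinguished by whether $D$ is a matrix algebra over $\mathbb R$, $\mathbb C$ or $\mathbb H$, and by whether $T$ has an element of order 4. The only exception is the pair 2d, 2e. There $K$ has an element of order 4 in case 2d but not in case 2e. Within a family, $\dim D$ determines $p$. ∎

**Remark.** Let $\Gamma$ be the group generated by $W$ and a frame. The lines $\mathbb Rw$, for $w\in\Gamma$, form a grading by the abelian group $\Gamma/\{\pm1\}$ that refines the given one. So a non-complex division grading has no proper refinement exactly when $\Delta=\mathbb R$. This recovers [R, Proposition 20] as a consequence.

## 5. The parameters of Rodrigo-Escudero

We recall the terminology of [R]. For an abelian group $L$, write $L_2=\{t\in L:t^2=e\}$.

An alternating bicharacter with values $\pm1$ has *type I* or *type II* if its radical has order 1 or 2. A *quadratic form* on an elementary abelian 2-group is a function with values $\pm1$ whose polarization is an alternating bicharacter. It has *type I* if the radical is trivial. It has *type II* if the radical has order 2 and the form is $-1$ on its generator. The *Arf invariant* of a type I form is $(-1)^c$, where $c$ counts the pairs of a symplectic basis on which both values are $-1$.

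Let $L$ be an elementary abelian 2-group of index 2 in an abelian group, with nontrivial coset $gL$. A map $\nu_0:gL\to\{\pm1\}$ is *nice* if $\mu_g(k)=\nu_0(gk)/\nu_0(g)$ is a quadratic form on $L$. Its type and polarization are those of $\mu_g$. In type I its *sign* is $\nu_0(g)\operatorname{Arf}(\mu_g)$. By the computation (6), this is the sign of $\sum\nu_0$.

**Corollary** ([R, Theorems 15, 16, 19, 22, 23]). *Non-complex division $G$-gradings on $M_n(\mathbb R)$, $M_n(\mathbb H)$ and $M_n(\mathbb C)$ exist only for $n=2^m$. For $\dim\Delta\le2$, their isomorphism classes correspond bijectively to the data below. Here $T$ ranges over subgroups of $G$. When $T$ has an element of order 4, $f$ denotes its unique nontrivial square.*

- **1a, 1b.** *On $M_n(\mathbb R)$, resp. $M_n(\mathbb H)$: pairs $(T,\mu)$ with $T\cong\mathbb Z_2^{2m}$, resp. $\mathbb Z_2^{2m+2}$, and $\mu$ a type I form on $T$ with Arf invariant $+1$, resp. $-1$.*
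- **1c.** *On $M_n(\mathbb C)$: pairs $(T,\mu)$ with $T\cong\mathbb Z_2^{2m+1}$ and $\mu$ a type II form on $T$.*
- **1d.** *On $M_n(\mathbb C)$: triples $(T,\beta,\mu)$ with $T\cong\mathbb Z_2^{2m-1}\times\mathbb Z_4$, $\beta$ of type II on $T$, and $\mu$ a form on $T_2$ with polarization $\beta|_{T_2\times T_2}$ and $\mu(f)=-1$.*
- **2a, 2b.** *On $M_n(\mathbb R)$, resp. $M_n(\mathbb H)$: triples $(T,K,\nu_0)$ with $T\cong\mathbb Z_2^{2m-1}$, resp. $\mathbb Z_2^{2m+1}$, $[T:K]=2$, and $\nu_0$ a nice map on $T\setminus K$ of type I and sign $+1$, resp. $-1$.*
- **2c.** *On $M_n(\mathbb C)$: triples $(T,K,\nu_0)$ with $T\cong\mathbb Z_2^{2m}$, $[T:K]=2$, and $\nu_0$ a nice map on $T\setminus K$ of type II.*
- **2d.** *On $M_n(\mathbb C)$: tuples $(T,K,\beta,\nu_0)$ with $T\cong\mathbb Z_2^{2m-2}\times\mathbb Z_4$, $[T:K]=2$, $K\ne T_2$, $\beta$ of type II on $K$, and $\nu_0$ a nice map on $T_2\setminus K_2$ with polarization $\beta|_{K_2\times K_2}$ and $\mu_g(f)=-1$.*
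- **2e.** *On $M_n(\mathbb C)$: pairs $(T,\{\pm\nu_0\})$ with $T\cong\mathbb Z_2^{2m-2}\times\mathbb Z_4$ and $\nu_0$ a nice map on $T\setminus T_2$ of type II with radical $\{e,f\}$.*

*If $\dim\Delta=4$, then $D=\Delta\otimes_{\mathbb R}B$, where the centralizer $B$ of $\Delta$ is simple and has one-dimensional components. The assignment $D\mapsto B$ is a bijection on isomorphism classes.*

*For fixed $n$, the gradings with a given label form one equivalence class.*

*Proof.* Theorem B gives the matrix sizes, the supports and the last sentence.

If $\Delta=\mathbb H$, then (1) says that $D=\Delta\otimes_{\mathbb R}B$, so $B$ is simple. Equation (2) says that $\nu_D=-\nu_B$. Negation preserves admissibility, so Theorem A gives the stated bijection.

Now let $\dim\Delta\le2$. Then either $S=K=T$ and $\nu(e)=1$, or $S=T\setminus K$ with $[T:K]=2$. We translate admissibility in three cases.

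*Case 1: $T=T_2$.* Condition (A3) says that $\nu$ is real. Conditions (A1) and (A2) say that $\nu|_S$ is a quadratic form or a nice map, of type I or II. Together with (6), this gives 1a–1c and 2a–2c.

*Case 2: $S\cap T_2=\emptyset$.* Here $K=T_2$, and (A3) says that $\nu=i\nu_0$ with $\nu_0$ real and $\operatorname{rad}\beta=\{e,f\}$. Conjugation replaces $\nu_0$ by $-\nu_0$. This gives 2e.

*Case 3: $T\neq T_2$ and $S\cap T_2\neq\emptyset$.* Choose $g\in S\cap T_2$, with $g=e$ if $S=T$. Since $T=K\cup gK$, the group $K$ contains an element $h$ of order 4. Then $K=K_2\cup hK_2$ and $h^2=f$. The data in 1d and 2d consist of $\beta$ and the real function $\nu|_{gK_2}$. We must show that each such datum has exactly two admissible extensions, conjugate to each other.

The datum determines $\nu(g)$ and $q|_{K_2}$. An admissible extension must satisfy
$$q(h)=\pm i,\qquad q(hk)=\beta(h,k)q(h)q(k)\quad(k\in K_2).$$
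This leaves two conjugate candidates. Both satisfy (A2) and (A3), since $f=h^2$ lies in $\operatorname{rad}\beta$. Both have polarization $\beta$, because for $k,l\in K_2$,
$$
\begin{aligned}
q(hk\cdot l)&=\beta(h,kl)\beta(k,l)\,q(h)q(k)q(l)=\beta(hk,l)\,q(hk)q(l),\\
q(hk\cdot hl)&=q(fkl)=-\beta(k,l)\,q(k)q(l)=\beta(hk,hl)\,q(hk)q(hl).
\end{aligned}
$$
This gives 1d and 2d. ∎

## 6. Complex gradings

The remaining case $\Delta=Z=\mathbb C$ is item 2f of [R]. It lies outside the five theorems of [R], which quotes it from the theory over algebraically closed fields ([BSZ]; [EK, Theorem 2.15]). We recall the argument for completeness.

The commutation factor $\beta:T\times T\to\mathbb C^\times$ is a nondegenerate alternating bicharacter. We use the standard normal form for such a bicharacter (see [EK, p. 36]), applied to each primary component of $T$. It says that $T$ is an orthogonal direct product of groups $\langle k_j\rangle\times\langle l_j\rangle\cong\mathbb Z_{n_j}^2$, where the $n_j$ are prime powers and $\beta(k_j,l_j)=\exp(2\pi i/n_j)$.

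Choose $x_j\in D_{k_j}$ and $y_j\in D_{l_j}$ with $x_j^{n_j}=y_j^{n_j}=1$. These elements generate $D$ over $\mathbb C$ and satisfy the defining relations of the clock and shift matrices in $\bigotimes_jM_{n_j}(\mathbb C)$. Conversely, this tensor product realizes any given $(T,\beta)$. So $(T,\beta)$ classifies the grading up to $\mathbb C$-linear isomorphism. The isomorphism type of $T$ determines the $n_j$, and so classifies it up to equivalence.

A real isomorphism is either $\mathbb C$-linear or antilinear, and an antilinear one replaces $\beta$ by $\beta^{-1}$. Hence the real isomorphism classes on $M_n(\mathbb C)$ correspond to the pairs $(T,\{\beta,\beta^{-1}\})$ with $|T|=n^2$. This identification of $\beta$ with $\beta^{-1}$ should be added to [R, Remark 18].
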